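# Conformal Inference for Synthetic Controls with Long Post-Treatment Periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moving block conformal test of Chernozhukov, Wüthrich and Zhu (2021) is known to be valid with dependent data when the post-treatment period is short and the counterfactual estimator is pointwise consistent or stable. We prove that the unmodified test is asymptotically exact for long post-treatment periods, including those that make up a fixed share of the sample. The result covers convex constrained and penalized least squares estimators under arbitrary misspecification. It needs no sparsity, eigenvalue condition, sample splitting or bias correction. For synthetic control with $J$ control units and bounded, stationary, weakly dependent data, it suffices that both periods exceed $\log J$ by a polylogarithmic factor. This threshold is sharp up to logarithms. If the outcome contains enough independent noise, the test is valid at every horizon from one period to half the sample.

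## 1 Introduction

We study inference on the effect of a policy that is applied to one unit during the last $T_*$ of $T=T_0+T_*$ periods. Chernozhukov, Wüthrich and Zhu (2021, CWZ henceforth) test a hypothesized effect trajectory in three steps. They subtract it from the treated outcomes, fit a counterfactual model such as synthetic control (SC) to all $T$ periods, and rank the post-treatment block of residuals among its cyclic shifts.

With dependent data, the theory for this test is designed for short post-treatment periods. The main size bound of CWZ holds $T_*$ fixed and contains the term $(T_*/T_0)^{1/4}\log T$. Their second result needs the statistic to be insensitive to replacing more than $T_*$ observations. For constrained Lasso, they verify such stability for blocks of logarithmic length, under sparsity and sparse eigenvalue conditions. In applications, $T_*$ and $T_0$ are often comparable. For example, $(T_0,T_*)=(19,12)$ in Abadie et al. (2010).

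Two difficulties arise when $T_*\asymp T$. First, the blocks overlap so much that their empirical distribution does not settle down, and an ergodic theorem cannot deliver validity. Second, estimation errors accumulate. A block sum fluctuates on the scale $\sqrt T$, whereas the standard SC rate bounds its estimation error only by $T(\log J/T)^{1/4}$.

We show that the test is nevertheless valid, and we determine the horizons for which this holds.

**(i) Long horizons.** We give a finite sample bound on the size error for convex least squares estimators. For SC with geometrically decaying dependence, it vanishes if
$$\min(T_0,T_*)\gg \log (2J)\,\log^{13}T .$$
The $p$-value is then asymptotically the same as that of an oracle who knows the best population weights.

**(ii) Short horizons.** If the outcome has an independent noise component with wide enough support, the same conclusions hold uniformly over $1\le T_*\le T/2$, provided $T\gg\log (2J)\log^{13}T$.

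**(iii) Limits.** Without such noise, the size can be arbitrarily close to one with $\log J\le T_*\log T$. If the weights are fitted on the pre-treatment period only, the size can tend to one even with iid data.

The reason for (i) is that imposing the null spreads the estimation error evenly over time, so that it cancels when blocks are compared. To prove this, we swap two stretches of the innovations that drive the data. The swap preserves the law of the sample, and convexity implies that it changes the whole vector of estimation errors, after rearrangement, by $o(1)$ in Euclidean norm. Using swaps at every scale shows that the centered errors add up essentially as if they were uncorrelated. Validity then follows from approximate cyclic symmetry.

Our results concern sharp nulls and stationary data. We have not optimized exponents, and the bounds are not numerically informative in samples as small as the one above.

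**Related Literature.** The test builds on end-of-sample stability testing (Andrews, 2003) and on conformal prediction for time series (Chernozhukov et al., 2018a). Later work on conformal prediction under dependence treats a single test point, using sample splitting (Oliveira et al., 2024; Barber and Pananjady, 2025; Zhai et al., 2026) or a jackknife with a stability assumption (Jiang et al., 2026). The idea of comparing a time series with a rotated or cyclically exchangeable one appears in Barber and Pananjady (2025) and Jiang et al. (2026), and we use it as well.

For long post-treatment periods, the literature has developed other procedures. They rely on sparsity (Carvalho et al., 2018), a fixed number of controls (Li, 2020), a factor model (Arkhangelsky et al., 2021), or cross-fitting with $\ell_2$-consistent weights (Chernozhukov et al., 2018b). These methods target average effects, and some allow non-stationary data, so our results do not subsume them. We know of no earlier validity result for the CWZ test with dependent data and $T_*\asymp T$.

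Deriving stability from convexity goes back to Bousquet and Elisseeff (2002). Chen et al. (2022) and Cao and Leung (2025) show that stability conditions can replace cross-fitting. Our doubling argument resembles classical variance bounds for mixing sequences (Ibragimov, 1975). Qian et al. (2024) document how overfitting biases comparisons between separately fitted segments.

**Notation.** $C$ is an absolute constant that may change from line to line, and $T\ge3$. We write $\|\cdot\|$ for the Euclidean norm and $\|U\|_{L^2}=(EU^2)^{1/2}$. Intervals are sets of consecutive integers. When $\{1,\dots,T\}$ is identified with $\mathbb Z_T$, the set $(x,x+\ell]$ is called an arc.

## 2 The Conformal Inference Method

### 2.1 The Counterfactual Model and the Estimator

Let $Y_t$ be the treated unit's outcome after subtracting the hypothesized effect $\theta_t^0$ for $t>T_0$. Under the null $\theta=\theta^0$, this is the untreated potential outcome. Let $X_t\in\mathbb R^J$ collect the predictors. They may be control outcomes, covariates, lags or transformations of these. Put $Z_t=(Y_t,X_t)$. Unless stated otherwise, we work under the null.

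Fix a compact convex set $\mathcal W\subset\mathbb R^J$ and a continuous convex penalty $\mathcal P$. The estimator and its population target are
$$\hat w\in\arg\min_{w\in\mathcal W}\frac1T\sum_{t=1}^T(Y_t-X_t'w)^2+\mathcal P(w),\qquad w_*\in\arg\min_{w\in\mathcal W}E(Y_t-X_t'w)^2+\mathcal P(w).$$
SC takes the simplex and $\mathcal P=0$. Any measurable choice of minimizer will do, since the fitted values are unique. The residuals are $\hat u_t=Y_t-X_t'\hat w$ and $u_t=Y_t-X_t'w_*$. We do not assume that $u_t$ has mean zero or is orthogonal to $X_t$.

We measure dependence by coupling, as in Wu (2005) and Hörmann and Kokoszka (2010). Let $d(z,\tilde z)=|y-\tilde y|+\sup_{w\in\mathcal W}|(x-\tilde x)'w|$.

**Assumption 1 (Regularity of the Data).** *$Z_t=G(\eta_t,\eta_{t-1},\dots)$ for iid innovations $\eta_t$, with $|Y_t|\le1$ and $\sup_{w\in\mathcal W}|X_t'w|\le1$. Let $Z_t^{[i]}$ be obtained by replacing $\eta_{t-i},\eta_{t-i-1},\dots$ with independent copies, and let $\vartheta(i)=E\,d(Z_t,Z_t^{[i]})$. The integer $\tau\ge1$ satisfies $\vartheta(\tau)\le T^{-4}$.*

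Geometric decay of $\vartheta$ allows $\tau\asymp\log T$. The size of the model enters only through
$$\kappa=1\vee\max_{n\le 2T}\frac1n\Big(E\sup_{w\in\mathcal W}\Big|\sum_{i=1}^n\epsilon_i\,\dot X_i'w\Big|\Big)^2,$$
where the $\dot X_i$ are iid copies of $X_1$ and the $\epsilon_i$ are independent random signs. For SC, $\kappa\le2\log(2J)$; see Section 4. All of these objects may depend on $T$. Define
$$\delta_n=\sqrt\tau\,(\kappa\tau/n)^{1/8}.$$

### 2.2 Test Statistics and $p$-Values

Let $g$ be 1-Lipschitz on $[-2,2]$ with $g(0)=0$. For $j\in\mathbb Z_T$, let $I_j$ be the arc $(T_0+j,T+j]$, and set
$$V_j(\hat u)=\sum_{t\in I_j}g(\hat u_t)-\frac{T_*}T\sum_{t=1}^Tg(\hat u_t).$$
Take either $S_j=V_j$ or $S_j=|V_j|$. The $p$-value is
$$\hat p=\frac1T\sum_{j\in\mathbb Z_T}\mathbf 1\{S_j(\hat u)\ge S_0(\hat u)\}.$$
The oracle $p$-value $p_*$ is defined in the same way from $u$.

With $S_j=V_j$ and $g(u)\propto|u|^q$, $1\le q<\infty$, this is exactly the moving block $p$-value of CWZ for their $\ell_q$ statistic. With $S_j=|V_j|$ and $g(u)=u$, it is their $p$-value for the absolute mean statistic whenever the model has a free intercept.

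## 3 Theory

### 3.1 Cancellation of the Estimation Error

Define
$$a_t=g(\hat u_t)-g(u_t),\qquad b_t=a_t-\frac1T\sum_{r=1}^Ta_r,\qquad B(I)=\sum_{t\in I}b_t .$$
Then $V_j(\hat u)-V_j(u)=B(I_j)$. The following result is the core of the paper.

**Theorem 1 (Cancellation).** *Under Assumption 1, every interval $I\subset\{1,\dots,T\}$ satisfies*
$$\|B(I)\|_{L^2}\le C\sqrt{|I|}\;\delta_{|I|}\log T. \tag{1}$$
*Moreover,*
$$\big\|\max_I|B(I)|\big\|_{L^2}\le C\sqrt T\,\delta_T\log^2T. \tag{2}$$

**Remark 1 (Unknown Break Dates).** If $\delta_T\log^2T\to0$, then by (2) the CUSUM process of $g(\hat u_t)$, divided by $\sqrt T$, has the same limit as that of $g(u_t)$. This extends the result of Ploberger and Krämer (1992) for least squares residuals to misspecified high-dimensional estimators. ∎

### 3.2 Approximate Validity at Long Horizons

We need the oracle block sums to be non-degenerate.

**Assumption 2 (Non-degeneracy).** *For some $\sigma>0$, $\operatorname{Var}\big(\sum_{t=1}^ng(u_t)\big)\ge\sigma^2n$ for $1\le n\le T$.*

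**Theorem 2 (Approximate Validity at Long Horizons).** *Suppose Assumptions 1 and 2 hold. Let $L=\min(T_0,T_*)$ and $\lambda=\delta_L\log T/\sigma$. Then*
$$\sup_{\alpha\in(0,1)}|P(\hat p\le\alpha)-\alpha|\le C\lambda^{1/3}\qquad\text{and}\qquad E|\hat p-p_*|\le C\lambda^{2/3}.$$

If $\tau=O(\log T)$ and $\sigma$ is bounded away from zero, both bounds vanish when $L\gg\kappa\log^{13}T$. The ratio $T_*/T_0$ is otherwise unrestricted.

**Remark 2 (Power).** If $\hat p-p_*\to0$ in probability under the null, the same holds under every contiguous sequence of alternatives. Suppose, for example, that $Y_t$ has an additive iid component that is independent of everything else and has finite Fisher information. Then deviations with $\sum_t(\theta_t-\theta_t^0)^2=O(1)$ and $\max_t|\theta_t-\theta^0_t|\to0$ are contiguous (Hájek and Šidák, 1967, Chapter VI). So the test behaves like the oracle test against constant effects of order $T_*^{-1/2}$. ∎

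### 3.3 Approximate Validity at All Horizons

At short horizons, the estimator may treat the end of the sample differently from its interior. Noise in the outcome prevents this.

**Assumption 3 (Noisy Outcomes).** *The innovation $\eta_t=(\eta_t^0,\nu_t)$ has independent components, $Y_t=Y_t^0+\nu_t$, and $(Y_t^0,X_t)$ is a function of $(\eta^0_t,\eta^0_{t-1},\dots)$. The density of $\nu_t$ is at most $D$, and $P(|u_t|\le\zeta\mid Y_t^0,X_t)\ge\zeta/D$ almost surely for each $\zeta\in(0,1]$.*

The last condition says that the noise is able to offset the systematic misfit $Y_t^0-X_t'w_*$.

**Theorem 3 (Approximate Validity at All Horizons).** *Suppose Assumptions 1 and 3 hold with $\vartheta(i)\le Ae^{-i/A}$, where $A$ and $D$ do not depend on $T$. Let $g(u)=u$ or $g(u)=|u|$. If $\kappa\log^{13}T/T\to0$, then*
$$\max_{1\le T_*\le T/2}\Big\{\sup_{\alpha\in(0,1)}|P(\hat p\le\alpha)-\alpha|+E|\hat p-p_*|\Big\}\to0 .$$

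This includes $T_*=1$, with no assumption of pointwise consistency or stability.

### 3.4 Limits of Validity

**Theorem 4 (Sharpness).** *Consider the SC estimator and $S_j=V_j$.*

*(a) Let $g(u)=|u|$. For all $\alpha,\gamma\in(0,1)$ there are positive constants $L_0,C_0,\sigma$ with the following property. Whenever $L_0\le T_*\le T/L_0$, some panel with $\log J\le T_*\log T$ satisfies Assumptions 1 and 2 with $\tau\le C_0\log T$ and has $P(\hat p\le\alpha)\ge1-\gamma$.*

*(b) Let $g(u)=u^2/4$ and $T_0=T_*$. There are iid panels with $\lambda\to0$ for which the $p$-value tends to zero in probability if the weights are fitted on the first $T_0$ periods only.*

Part (a) shows that the threshold $\log J$ in Theorem 2 can be improved only by logarithmic factors. It also shows that the test can fail at a fixed horizon with polynomially many bounded controls. The example is a worst case and is not meant to be realistic. Part (b) shows that imposing the null matters to first order.

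**Remark 3 (Consistency Is Not Enough).** Suppose $X_t$ records $(\eta_{t-1},\eta_t)$ for continuous innovations. A procedure that is symmetric in the observations can then recover their time order and return $\hat u_t=u_t+T^{-1/4}\mathbf 1\{t>T_0\}$. This estimator is uniformly consistent. With iid $u_t$, $g(u)=u$ and $T_0=T_*$, its $p$-value tends to zero. Theorem 1 therefore has to use the structure of the estimator. ∎

## 4 Sufficient Conditions for Common Estimators

**Lemma 1 (Complexity Bounds).** *Under Assumption 1, $\kappa\le J$. If $\|X_t\|_\infty\le1$ and $\|w\|_1\le1$ on $\mathcal W$, then $\kappa\le2\log(2J)$. If $\|X_t\|\le1$ and $\|w\|\le1$ on $\mathcal W$, then $\kappa=1$.*

The second case covers SC and constrained Lasso. It also covers Lasso and Elastic Net with a bound on the $\ell_1$ norm. A free intercept is automatically bounded and can be absorbed by rescaling. The third case covers norm-constrained ridge regression in any dimension.

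For $\ell_1$-bounded weights, let $Z_t=\sum_{i\ge0}\Gamma_i\eta_{t-i}$, where $\|\eta_t\|_\infty$ is bounded and the maximal absolute row sum of $\Gamma_i$ decays geometrically. After rescaling, Assumption 1 holds with $\tau=O(\log T)$ for any $J$. This includes dynamic factor models with bounded innovations. When the weights sum to one, common time effects cancel from all residuals, so these may be arbitrary and non-stationary.

Unbounded data can be clipped at a level $M$ and rescaled. The size bound then applies with $\tau$, $\kappa$ and $\sigma$ computed for the clipped data, plus the probability that some observation exceeds $M$.

## Appendix: Proofs

### A.1 Auxiliary Results

Let $Q$ be the law of $Z_t$ and $\phi_w(z)=(y-x'w)^2$. For any finite data set obeying the bounds in Assumption 1, let $\hat w$ minimize $\Phi(w)=\sum_t\phi_w(z_t)+T\mathcal P(w)$ over $\mathcal W$, and define $a$ accordingly. Put $\Delta(x)=|x'(\hat w-w_*)|$, so that $|a_t|\le\Delta(x_t)\le2$. Objects computed from a second data set carry a tilde.

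**Lemma 2 (Perturbation Bounds).**

*(a) If $z_t=\tilde z_t$ for $t\notin H$, then*
$$\|a-\tilde a\|^2\le8\sum_{t\in H}\big[\Delta(x_t)+\Delta(\tilde x_t)+\tilde\Delta(x_t)+\tilde\Delta(\tilde x_t)\big].$$

*(b) For any two data sets of equal size, $\|a-\tilde a\|^2\le48\sum_td(z_t,\tilde z_t)$.*

*(c) If $z$ is $\tilde z$ with the points in $H$ deleted, then $\sum_{t\notin H}(a_t-\tilde a_t)^2\le4\sum_{t\in H}|\tilde y_t-\tilde x_t'\tilde w|$.*

*Proof.* Let $\xi=\tilde w-\hat w$. Since $\Phi$ is a quadratic plus a convex function and $\mathcal W$ is convex,
$$\Phi(\tilde w)-\Phi(\hat w)\ge\sum_t(x_t'\xi)^2. \tag{3}$$
In cases (a) and (b), adding $\tilde\Phi(\hat w)-\tilde\Phi(\tilde w)\ge0$ gives
$$\sum_t(x_t'\xi)^2\le\sum_t\big[\phi_{\tilde w}(z_t)-\phi_{\hat w}(z_t)-\phi_{\tilde w}(\tilde z_t)+\phi_{\hat w}(\tilde z_t)\big].$$
The $t$-th bracket vanishes if $z_t=\tilde z_t$. It is always at most $4(|x_t'\xi|+|\tilde x_t'\xi|)$, and also at most $8d(z_t,\tilde z_t)$.

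For (a), use $|x'\xi|\le\Delta(x)+\tilde\Delta(x)$. Off $H$ we have $|a_t-\tilde a_t|\le|x_t'\xi|$, and on $H$ we have $(a_t-\tilde a_t)^2\le4[\Delta(x_t)+\tilde\Delta(\tilde x_t)]$. For (b), use $|a_t-\tilde a_t|\le|x_t'\xi|+2d(z_t,\tilde z_t)$ and $d\le4$.

For (c), write $\tilde\Phi=\Phi+\sum_{t\in H}\phi_w(\tilde z_t)$. Its derivative at $\tilde w$ in the direction $-\xi$ is nonnegative. By convexity, $\Phi$ contributes at most $\Phi(\hat w)-\Phi(\tilde w)$ to this derivative. The sum over $H$ contributes at most $4\sum_{t\in H}|\tilde y_t-\tilde x_t'\tilde w|$. Now apply (3). ∎

**Finite memory.** Let $e_t=(\eta_t,\eta_t^{(1)},\eta_t^{(2)},\dots)$, where the added entries are independent copies of the innovation. Define
$$\bar Z_t=F(e_{t-\tau+1},\dots,e_t):=G(\eta_t,\dots,\eta_{t-\tau+1},\eta_t^{(1)},\eta_t^{(2)},\dots).$$
Then $\bar Z_t\sim Q$ and $E\,d(Z_t,\bar Z_t)\le T^{-4}$.

**Lemma 3 (Average Prediction Error).** *Let $\hat w$ be computed from a sample distributed as $(\bar Z_1,\dots,\bar Z_T)$. Let $z_1,\dots,z_n$, $n\le2T$, be random points with law $Q$ that can be split into at most $50\tau$ groups, each consisting of independent points. They may depend on $\hat w$ in any way. Then*
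$$E\,\frac1n\sum_{i=1}^n\Delta(x_i)\le C(\kappa\tau/n)^{1/4}.$$

*Proof.* Let $f_w(z)$ be $|x'(w-w_*)|$ or $\phi_w(z)-\phi_{w_*}(z)$. In both cases it is a 4-Lipschitz function of $x'(w-w_*)$ that vanishes at zero. By symmetrization and contraction (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12), a group of size $m$ satisfies $E\sup_w|\sum_i(f_w(z_i)-Qf_w)|\le C\sqrt{\kappa m}$. Summing over groups and using Cauchy–Schwarz,
$$E\sup_w\Big|\frac1n\sum_{i=1}^nf_w(z_i)-Qf_w\Big|\le C\sqrt{\kappa\tau/n}. \tag{4}$$

The sample itself splits into $\tau$ such groups. By the population version of (3), $Q\Delta^2$ is at most the penalized excess risk of $\hat w$. Since $\hat w$ minimizes the sample criterion, that excess risk is at most the supremum in (4) for the sample and the second choice of $f_w$. Hence $E\,Q\Delta\le C(\kappa\tau/T)^{1/4}$.

For $n\ge\kappa\tau$, combine this with (4) for the first choice of $f_w$. For $n<\kappa\tau$, use $\Delta\le2$. ∎

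### A.2 Proof of Theorem 1

By Lemma 2(b), replacing $Z$ with $\bar Z$ changes all the $B(I)$ by at most a common amount of $L^2$ norm $7/T$. So we may take $Z=\bar Z$. We may also take $T\ge100\tau$, since otherwise $|B(I)|\le4|I|$ suffices.

**The marked circle.** Place on each $t\in\mathbb Z_T$ an independent card $\omega_t=(e_t,e_t^1,\dots,e_t^{\tau-1})$ consisting of $\tau$ iid copies of $e_1$. Let $s\in\mathbb Z_T$ be a mark, independent of the cards. Set $Z_t=F(e_{t-\tau+1},\dots,e_t)$, except that
$$Z_{s+m}=F(e_s^{\tau-1-m},\dots,e_s^1,e_s,\dots,e_{s+m})\qquad\text{for }0\le m<\tau-1.$$
Given $s$, the sequence $Z_s,\dots,Z_{s+T-1}$ has the law of the sample. Each $Z_t$ is the same function of the cards on $(t-\tau,t]$ and of which of them, if any, is marked.

A *swap* $\pi$ exchanges two disjoint arcs of equal length, preserves the order within each, and fixes all other points. Let $Z^\pi$ be built from the cards $(\omega_{\pi(t)})_t$ and the mark $\pi(s)$, and let $b^\pi$ and $\Delta^\pi$ be computed from $Z^\pi$. Write $\pi_j(t)=\pi(t-j)+j$ for the shifted swap.

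**Lemma 4 (Swaps Have Little Effect).** *Let $1\le h\le T$, and suppose the law of $s$ is invariant under $\pi_0,\dots,\pi_{h-1}$. Then each $b^{\pi_j}$ has the law of $b$, and*
$$\frac1h\sum_{j=0}^{h-1}E\|b^{\pi_j}-b\circ\pi_j\|^2\le C\delta_h^2 .$$

*Proof.* The identity $\pi(t-1)=\pi(t)-1$ fails for at most four $t$. Hence $Z_t^\pi=Z_{\pi(t)}$ outside a fixed set $H$ with $|H|\le4\tau$. For $\pi_j$, this set is $H+j$.

Applying $\pi_j$ to the cards and the mark is a law-preserving involution. So $(Z,Z^{\pi_j})$ has the same law as $(Z^{\pi_j},Z)$. This gives the first claim, and also
$$E\Delta^{\pi_j}(X_r)=E\Delta(X_r^{\pi_j}),\qquad E\Delta^{\pi_j}(X_r^{\pi_j})=E\Delta(X_r)\qquad\text{for all } r.$$

Apply Lemma 2(a) to $Z\circ\pi_j$ and $Z^{\pi_j}$. Centering is a contraction that commutes with permutations. The average in the lemma is therefore at most
$$16\sum_{t\in H\cup\pi(H)}\ \frac1h\sum_{j=0}^{h-1}E\big[\Delta(X_{t+j})+\Delta(X^{\pi_j}_{t+j})\big].$$
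Only the original estimator appears in this expression.

Fix $t$ and condition on $s$. The point $Z^{\pi_j}_{t+j}$ has law $Q$ and depends only on the cards in $\mathcal D+j$, where $\mathcal D=\pi((t-\tau,t])$. The set $\mathcal D$ is a union of at most five arcs of length at most $\tau$, so $|\mathcal D-\mathcal D|<50\tau$. Greedy coloring, as in Janson (2004), splits the indices $j$ into at most $50\tau$ groups within which the sets $\mathcal D+j$ are disjoint. The points in each group are independent. The same holds for the points $Z_{t+j}$.

Lemma 3 now bounds the last display by $C\tau(\kappa\tau/h)^{1/4}=C\delta_h^2$. ∎

Write $B_{x,\ell}=B((x,x+\ell])$ and $\psi(\ell)^2=T^{-1}\sum_{x\in\mathbb Z_T}EB_{x,\ell}^2$. This quantity does not depend on the law of the mark. We bound it first and then pass to fixed intervals.

**Step 1: randomly located arcs.** Let $s$ be uniform. The law of the configuration is then rotation invariant, so $\|B_{x,\ell}\|_{L^2}=\psi(\ell)$ for all $x$. For the same reason, all terms in Lemma 4 with $h=T$ are equal. Thus every swap satisfies $E\|b^\pi-b\circ\pi\|^2\le C\delta_T^2$.

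Let $\ell\le T/6$. Since $\sum_vB_{v,\ell}=0$,
$$\sum_{v=2\ell}^{T-\ell}E\,B_{0,\ell}B_{v,\ell}\le(3\ell-1)\psi(\ell)^2 .$$
This sum has at least $T/2$ terms. So some $v$ in its range satisfies
$$\|B_{0,\ell}+B_{v,\ell}\|_{L^2}^2\le2(1+6\ell/T)\psi(\ell)^2 .$$
Let $\pi$ swap $(\ell,2\ell]$ with $(v,v+\ell]$. Over $(0,2\ell]$, the sum of $b\circ\pi$ equals $B_{0,\ell}+B_{v,\ell}$, while the sum of $b^\pi$ has $L^2$ norm $\psi(2\ell)$. By Cauchy–Schwarz,
$$\frac{\psi(2\ell)}{\sqrt{2\ell}}\le\Big(1+\frac{3\ell}T\Big)\frac{\psi(\ell)}{\sqrt\ell}+C\delta_T .$$

The factors $1+3\ell/T$ over powers of two $\ell\le T/6$ have product at most $e$. Lemma 3 gives $\psi(1)^2\le2T^{-1}\sum_tE\Delta(X_t)\le C\delta_T^2$. Iterating yields
$$\psi(\ell)\le C\sqrt\ell\,\delta_T\log T \tag{5}$$
for powers of two up to $T/3$. Any $\ell\le T$ is a sum of such powers, each used at most six times, so (5) holds for all $\ell$.

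The sum of $b$ over any arc is a difference of two sums $B((0,m])$. Each $(0,m]$ is a union of dyadic intervals, at most one of each length. Therefore
$$\big\|\max_I|B(I)|\big\|_{L^2}\le2\sum_{2^k\le T}\sqrt{T/2^k}\,\psi(2^k),$$
where the maximum is over all arcs. Its law does not depend on the mark, so (2) follows from (5).

**Step 2: locally averaged intervals.** From now on let $s=1$, so that positions are dates. Let $\ell,h\le T/16$, and suppose $(x,x+\ell+h-1]\subset\{2,\dots,T\}$. We claim that
$$\frac1h\sum_{j=0}^{h-1}EB_{x+j,\ell}^2\le4\psi(\ell)^2+C\ell\delta_h^2. \tag{6}$$

Call $v$ admissible if $(v,v+\ell]$ is disjoint from $(x,x+\ell]$ and $1\notin(v,v+\ell+h-1]$. At least $T/2$ values are admissible. For such a $v$, let $\pi$ swap $(x,x+\ell]$ with $(v,v+\ell]$. Each of $\pi_0,\dots,\pi_{h-1}$ fixes the mark, so Lemma 4 gives
$$\frac1h\sum_{j=0}^{h-1}EB^2_{x+j,\ell}\le\frac2h\sum_{j=0}^{h-1}EB_{v+j,\ell}^2+C\ell\delta_h^2 .$$
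Averaging over admissible $v$ proves (6).

**Step 3: fixed intervals.** Let $I=(x,y]\subset\{2,\dots,T\}$ have length $n\le T/16$. Put $M(m)=\sum_{t\le m}b_t$ and
$$M_h^+=\frac1h\sum_{j=0}^{h-1}M(x+j),\qquad M_h^-=\frac1h\sum_{j=0}^{h-1}M(y-j).$$
Let $h_0$ be the largest power of two not exceeding $n$. Summing over powers of two,
$$B(I)=(M_{h_0}^--M_{h_0}^+)+\sum_{h<h_0}\big[(M_{2h}^+-M_h^+)+(M_h^--M_{2h}^-)\big].$$
The three types of term equal, respectively,
$$\frac1{h_0}\sum_{j=0}^{h_0-1}B_{x+j,\,n-h_0+1},\qquad\frac1{2h}\sum_{j=0}^{h-1}B_{x+j,\,h},\qquad\frac1{2h}\sum_{j=0}^{h-1}B_{y-j-h,\,h}.$$

All the intervals involved lie in $I$, and $n-h_0+1\le h_0$. By Jensen's inequality, (5) and (6), a term at scale $h$ has $L^2$ norm at most $C\sqrt h\,\delta_h\log T$. Since $\sqrt h\,\delta_h$ is proportional to $h^{3/8}$, the sum is geometric. This gives (1) for $I$.

A general interval is a union of at most 32 such intervals and possibly the point 1. Since $|b_1|\le4$ and $\sqrt n\,\delta_n\ge1$ is increasing in $n$, the proof is complete. ∎

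### A.3 Proof of Theorem 2

We may assume that $\lambda$ is below a small absolute constant. Since $\sigma\le2$, this gives $L\ge100\tau$ and $\sigma\ge4T^{-3/2}$. Replacing $I_j$ by its complement and $g$ by $-g$ leaves $V_j$ unchanged. So we may also assume $|I_j|=L\le T/2$.

**Step 1: an exactly cyclic oracle.** Let $Z_t^\circ=F(e_{t-\tau+1},\dots,e_t)$ with indices modulo $T$ and no mark. Define $u^\circ_t=Y_t^\circ-X_t^{\circ\prime}w_*$, and let $V_j^\circ$ and $S_j^\circ$ be the resulting statistics. Break ties among the $S_j^\circ$ with iid uniform variables, and call the resulting $p$-value $p^\circ$. By rotation invariance, $p^\circ$ is uniform on $\{1/T,\dots,1\}$.

For $t\ge\tau$ we have $Z^\circ_t=\bar Z_t$, and so $\|g(u_t)-g(u_t^\circ)\|_{L^2}\le2T^{-2}$. Thus $\|V_j(u)-V_j^\circ\|_{L^2}\le4\tau+2/T$. Each $I_j$ is a union of at most two intervals, and $\tau\le\sqrt L\,\delta_L$. Theorem 1 therefore gives
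$$\|S_j(\hat u)-S_j^\circ\|_{L^2}+\|S_j(u)-S_j^\circ\|_{L^2}\le C\lambda\sigma\sqrt L. \tag{7}$$
The same comparison shows that $m\le T-\tau$ consecutive terms $g(u_t^\circ)$ have a sum with standard deviation at least $\sigma\sqrt m-2mT^{-2}\ge\sigma\sqrt m/2$.

**Step 2: near ties are rare.** Let $|j|\le T/2$ be the circular distance from $j$ to $0$, and put $n_j=\min\{|j|,L,T/2-|j|\}$. We have $|S_j^\circ-S_0^\circ|\ge\min_\pm|V_j^\circ\pm V_0^\circ|$. Write $V_j^\circ\pm V_0^\circ=\sum_tc_tg(u_t^\circ)$, where $|c_t|\le2$.

There is an arc of length $n\ge n_j$ on which $c_t$ is constant and $|c_t|\ge1/2$. For the difference, and for the sum when $L\le T/4$, take $I_0\setminus I_j$. For the sum when $L>T/4$, take the arc of length $T-L-|j|$ outside $I_0\cup I_j$.

Suppose $n\ge4\tau$, and remove $\tau$ points from each end of this arc. The removed points contribute at most $8\tau$ in absolute value. The remaining $m\ge n/2$ points are independent of all points outside the arc.

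We use Theorem 2.6 of Chen and Shao (2004). If centered $\tau$-dependent variables $U_i$ have a sum of variance one, its Kolmogorov distance from $N(0,1)$ is at most $75(10\tau+1)^2\sum_iE|U_i|^3$. Conditioning on the points outside the arc and applying this bound, we obtain
$$P(|V_j^\circ\pm V_0^\circ|\le x)\le C\,\frac{x+\tau^2/\sigma^2}{\sigma\sqrt{n_j}} .$$
For $n<4\tau$ this inequality is trivial. At most three $j$ have $n_j<1$, and the others satisfy $T^{-1}\sum_jn_j^{-1/2}\le CL^{-1/2}$. Also $\tau^2/(\sigma^3\sqrt L)\le\delta_L^4/\sigma^3\le2\lambda^4$. Hence
$$\frac1T\sum_jP(|S_j^\circ-S_0^\circ|\le x)\le C\Big(\frac x{\sigma\sqrt L}+\lambda^4\Big). \tag{8}$$

**Step 3: conclusion.** The $j$-th indicators in $\hat p$ and $p^\circ$ can differ only if $|S_j^\circ-S_0^\circ|\le x$ or $|S_j(\hat u)-S_j^\circ|+|S_0(\hat u)-S_0^\circ|>x$. Take $x=\lambda^{2/3}\sigma\sqrt L$. Then (7), (8) and Chebyshev's inequality give $E|\hat p-p^\circ|\le C\lambda^{2/3}$. The same bound holds for $p_*$, which proves the second claim.

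For any $y>0$,
$$|P(\hat p\le\alpha)-\alpha|\le y+1/T+E|\hat p-p^\circ|/y .$$
Taking $y=\lambda^{1/3}$ and noting that $1/T\le C\lambda^{1/3}$ proves the first claim. ∎

### A.4 Proof of Theorem 3

Choose $\tau\asymp\log T$, so that $\delta_T\log T\to0$.

**Step 1: joining the ends of the sample.** Fix an integer $k\ge1$ and $\zeta\in(0,1]$. On the unmarked circle $\{1-k,\dots,T\}$, let $Z_t^\dagger=F(e_{t-\tau+1},\dots,e_t)$ with indices modulo $T+k$. Let $H=\{1-k,\dots,0\}$.

For large $T$, Lemmas 3 and 4 and the bound (5) hold for this circle with the same proofs. The only change is that the $k$ extra points add at most $4k/T$ to the excess risk in Lemma 3. By rotation invariance, for every interval $I$ and every $t$,
$$\|B^\dagger(I)\|_{L^2}\le C\sqrt{|I|}\,\delta_T\log T,\qquad E\Delta^\dagger(X_t^\dagger)\le r:=C(\kappa\tau/T)^{1/4}. \tag{9}$$

Let $\tilde Z$ be $Z^\dagger$ with each $\nu_t$, $t\in H$, redrawn from its conditional law given the other innovations and the event $|u_t^\dagger|\le\zeta$. This leaves all predictors unchanged. By Assumption 3, the law of $\tilde Z$ has density at most $(D/\zeta)^k$ with respect to that of $Z^\dagger$. Hence $E\tilde\Delta(X_t^\dagger)\le(D/\zeta)^kr$.

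Let $a^-$ be computed from $Z_1^\dagger,\dots,Z_T^\dagger$. For $1\le t\le T$ and $T\ge2\tau$, we have $E\,d(Z_t,Z_t^\dagger)=\vartheta(\min\{\tau,t+k\})$. With norms taken over $1\le t\le T$, parts (b), (c) and (a) of Lemma 2 give, in turn,
$$E\|a-a^-\|^2\le48\Big(\sum_{i>k}\vartheta(i)+T^{-3}\Big),$$
$$E\|a^--\tilde a\|^2\le4k\big(\zeta+(D/\zeta)^kr\big),\qquad E\|\tilde a-a^\dagger\|^2\le16k\big(1+(D/\zeta)^k\big)r .$$
Moreover,
$$|B(I)-B^\dagger(I)|\le\sqrt{|I|}\,\|a-a^\dagger\|+4k|I|/T .$$
Combine these bounds with (9). Letting $T\to\infty$, then $\zeta\to0$, then $k\to\infty$ yields
$$\max_I\ \|B(I)\|_{L^2}/\sqrt{|I|}\to0. \tag{10}$$

**Step 2: comparing ranks.** Take any sequence $L=T_*\le T/2$ and use the notation of Section A.3. Given all innovations other than the $\nu_t$, the variables $g(u_t^\circ)$ are independent with densities at most $2D$.

A linear combination of independent variables with densities at most $K$ has density at most $\sqrt2K/\|c\|$, where $c$ is the coefficient vector (Rudelson and Vershynin, 2015, Theorem 1.2). Here $\|c\|\ge\sqrt{n_j}/2$, so (8) can be replaced by
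$$\frac1T\sum_jP(|S_j^\circ-S_0^\circ|\le x)\le\frac{CDx}{\sqrt L}+\frac3T .$$

If $L\ge\tau^3$, then $\|V_j(u)-V_j^\circ\|_{L^2}\le4\tau+2/T=o(\sqrt L)$ for all $j$. If $L<\tau^3$, then $I_0$ and all but $o(T)$ of the other arcs avoid $\{1,\dots,\tau-1\}$. For these arcs, $\|V_j(u)-V_j^\circ\|_{L^2}\le4\tau L/T+2/T\to0$.

Together with (10), this shows that the left side of (7) is $o(\sqrt L)$, uniformly over $j=0$ and all but $o(T)$ other indices. Step 3 of Section A.3, with $x/\sqrt L\to0$ slowly enough, finishes the proof. ∎

### A.5 Proof of Theorem 4

**Part (a).** Write $L=T_*$. Fix a small $\rho\le1/4$, and let $k=\lfloor\rho L/2\rfloor$ and $K=T^3$. Let the $Y_t$ be iid Bernoulli$(\rho)$, and call $t$ a success if $Y_t=1$. At a success, draw a fresh uniform label $R_t\in\{1,\dots,K\}$. Otherwise set $R_t=R_{t-1}$.

One control unit is identically zero. The others are indexed by the sequences $v=(v_0,\dots,v_k)$ of distinct labels. If $Y_t=1$, put
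$$X_{vt}=\tfrac14\big(\mathbf 1\{R_t=v_k\}-\mathbf 1\{R_{t-1}=v_k\}\big)-\tfrac12\sum_{i=1}^k\mathbf 1\{R_t=v_i,\ R_{t-1}\ne v_{i-1}\}.$$
If $Y_t=0$, put
$$X_{vt}=-\frac1{4\sqrt L}\mathbf 1\{R_t\in\{v_1,\dots,v_k\}\}.$$

Then $|X_{vt}|\le1$ and $\vartheta(i)\le4(1-\rho)^{i-1}$. Also $\log J\le3(k+1)\log T+1\le L\log T$ for $L\ge16$. Since $E(Y_tX_{vt})\le0$ for all $v$, the zero control is optimal in the population. So $u_t=Y_t$, and Assumption 2 holds with $\sigma^2=\rho(1-\rho)$.

Let $r_1,\dots,r_n$ be the labels of the successes in the sample, and let $r_0=R_0$. Let $\mathcal G$ be the event that these labels are distinct, that the last $k$ successes lie in $I_0$, and that the number $N$ of zeros after the $k$-th last success is at least $L/4$. For fixed $\rho$, the law of large numbers gives $P(\mathcal G)\to1$ as $L_0\to\infty$.

We claim that on $\mathcal G$, SC puts all its weight on $v^*=(r_{n-k},\dots,r_n)$. The residual $\hat u$ for this choice equals $3/4$ at the last success, $1/(4\sqrt L)$ at the $N$ zeros, and $Y_t$ elsewhere. Hence
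$$\sum_t\hat u_tX_{v^*t}=\frac3{16}-\frac N{16L}\ge\frac18 .$$

For any $v$, let $m_v$ be the number of successes at which the sum over $i$ in $X_{vt}$ is nonzero. The first term of $X_{vt}$ telescopes over the successes, and the zeros contribute nothing positive. Accounting for the weight $3/4$ at the last success,
$$\sum_t\hat u_tX_{vt}\le\frac3{16}\mathbf 1\{v_k=r_n\}+\frac1{16}-\frac38m_v .$$
If $v_k=r_n$ and $v\ne v^*$, the last entry at which they differ gives $m_v\ge1$. So the right side is at most $1/16$ for all $v\ne v^*$. Thus $v^*$ has the largest inner product with $\hat u$ among all controls, which is the optimality condition on the simplex.

On $\mathcal G$, the sum of $|\hat u_t|$ over $I_0$ exceeds the sum of $Y_t$ by at least $\sqrt L/16-1/4$. This is more than $\sqrt L/20$ when $L>400$. On the arcs disjoint from $I_0$, which are all but at most $2L$ of them, the two sums agree.

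By Chebyshev's inequality, the sum of $Y_t$ over an arc of length $L$ deviates from $\rho L$ by more than $\sqrt L/40$ with probability at most $1600\rho$. Markov's inequality then gives
$$P(\hat p>\alpha)\le P(\mathcal G^c)+(2/L_0+3200\rho)/\alpha .$$
Choose $\rho$ small and then $L_0$ large.

**Part (b).** Let $Y_t$ be uniform on $[-1,1]$ and $R_t$ uniform on $\{1,\dots,K\}$, all independent, with $K=\lceil T^{3/4}\rceil$. The controls are $X_{vt}=v(R_t)$ for $v\in\{-1,1\}^K$. Then $u_t=Y_t$, $\tau=1$, $\kappa=O(T^{3/4})$, and $\sigma$ is a constant. So $\lambda\to0$.

With probability tending to one, every label $r$ occurs $n_r\ge1$ times before treatment. The pre-treatment SC fit is then the cell mean $\bar Y_r$. Let $m_0$ and $m_1$ be the mean squared residuals before and after treatment. Given the labels, the terms $n_r\bar Y_r^2$ are independent with mean $1/3$ and bounded variance. Therefore
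$$m_0=\frac1{T_0}\sum_{t\le T_0}Y_t^2-\frac1{T_0}\sum_rn_r\bar Y_r^2=\frac13-\frac K{3T_0}+O_P(T^{-1/2}).$$
The post-treatment data are independent of the fit, so $m_1\ge1/3-O_P(T^{-1/2})$.

Within each period, the squared residuals are bounded and exchangeable. Their sum over any fixed subset thus differs from the subset's size times the period mean by $O(\sqrt T)$ in $L^2$. It follows that $4(V_0-V_j)=|j|(m_1-m_0)$ up to an error of $L^2$ norm $O(\sqrt T)$. Uniformly over $|j|\ge T^{4/5}$, this is positive with probability tending to one. Hence the $p$-value tends to zero. ∎

### A.6 Proof of Lemma 1

Condition on the $\dot X_i$. The vector $(\dot X_i'w)_{i\le n}$ has norm at most $\sqrt n$ and lies in a fixed subspace of dimension at most $J$. The projection of the sign vector onto that subspace has expected norm at most $\sqrt J$, which gives the first bound.

In the $\ell_1$ case, the supremum is at most the largest absolute value of $J$ sums that are sub-Gaussian with variance proxy $n$. Its mean is at most $\sqrt{2n\log(2J)}$. In the Euclidean case, the supremum is at most $\|\sum_i\epsilon_i\dot X_i\|$, whose mean is at most $\sqrt n$. ∎
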